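\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Triple transitivity in dimension one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Boudec and Matte Bon proved that for many groups with a non topologically free action on the circle or on the boundary of a tree, every faithful $3$-transitive action is conjugate to the action on an orbit in that space. We give a short and self-contained proof of both theorems, based on a single argument about the orbits of commuting subgroups. On the circle, the proof also removes their assumption that distinct points have distinct stabilizers.
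\end{abstract}

\maketitle

\section{Introduction}

An action of a group $G$ on a set $\Omega$ with at least $k$ points is \textbf{$k$-transitive} if any ordered $k$-tuple of distinct points can be carried to any other. The \textbf{transitivity degree} $td(G)$ is the supremum of the integers $k$ for which $G$ has such an action that is also faithful.

This invariant is often infinite. That is the case for countable acylindrically hyperbolic groups without non-trivial finite normal subgroups, by Hull and Osin \cite{HO}. By Fima, Le Ma\^itre, Moon and Stalder \cite{FLMMS}, it is also the case for countable groups with a faithful minimal action of general type on a tree that is topologically free on the boundary. Here \textbf{topologically free} means that only the identity fixes a non-empty open set pointwise.

Le Boudec and Matte Bon \cite{LM} discovered that, in dimension one, the failure of topological freeness makes it possible to list all faithful $3$-transitive actions. The list is up to \textbf{conjugacy}, that is, up to equivariant bijection. The purpose of this article is to give a simpler proof of their two classification theorems.

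\subsection{Groups acting on the circle}

A group of homeomorphisms of $\Sbb^1$ is \textbf{minimal} if its orbits are dense, and \textbf{proximal} if it can move every closed interval other than $\Sbb^1$ into every non-empty open interval.

\begin{thm}\label{thm-circle}
Let $G\le\homeo(\Sbb^1)$ be minimal and proximal, and suppose that some non-trivial element of $G$ fixes a non-empty open interval pointwise. Then each faithful $3$-transitive action of $G$ is conjugate to the action on a $G$-orbit in $\Sbb^1$.
\end{thm}

In \cite[Theorem 1.1]{LM} this is obtained under the further hypothesis that distinct points of $\Sbb^1$ have distinct stabilizers in the orientation preserving subgroup of $G$. Without that hypothesis, the following bounds \cite[Theorem 1.2]{LM} become an immediate consequence.

\begin{cor}\label{cor-circle}
A group $G$ as in Theorem \ref{thm-circle} has $td(G)\le 3$, and $td(G)\le 2$ if it preserves the orientation.
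\end{cor}

\subsection{Groups acting on trees}

Let $\T$ be a simplicial tree, not necessarily locally finite, and let $\partial\T$ be its space of ends. A subgroup of $\aut(\T)$ is \textbf{minimal} if it preserves no proper subtree, and of \textbf{general type} if it contains two translations with no common endpoint. The next two statements are Theorem 1.4 and Corollary 1.5 of \cite{LM}.

\begin{thm}\label{thm-tree}
Let $G\le\aut(\T)$ be a minimal subgroup of general type whose action on $\partial\T$ is not topologically free. Then each faithful $3$-transitive action of $G$ is conjugate to the action on a $G$-orbit in $\partial\T$.
\end{thm}

\begin{cor}\label{cor-tree}
A group $G$ as in Theorem \ref{thm-tree} has $td(G)\le 3$, and $td(G)\le 2$ if $\T$ is regular and $G$ preserves its bipartition.
\end{cor}

Rybak \cite{Ry} has recently extended Theorem \ref{thm-tree} to actions on Gromov hyperbolic spaces, by generalizing the arguments of \cite{LM}. We do not consider that setting here.

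\subsection*{Outline of proofs and organization}

Let $G$ act faithfully and $3$-transitively on $\Omega$. The proofs in \cite{LM} go through the possible dynamics of the stabilizers of one and of two points of $\Omega$, separately for trees and for the circle. One case is excluded by a mixed identity, and another by a study of partitions of $\Omega$ into pairs and of groups of germs. For the circle they also use the theorems of Margulis and Ghys \cite{Mar,Ghys} and of Malyutin \cite{Mal} on minimal actions. None of these ingredients is needed below, and we never study the dynamics of the stabilizer of two points.

Our main step is Proposition \ref{prop-key}: the stabilizer of $\omega\in\Omega$ cannot move every arc (or half-tree) into every other. If it could, we would find elements $a_1,\dots,a_4$ with disjoint supports such that no element of $G$ sends
\[
(\omega,\ a_1\omega,\ a_2\omega)\qquad\text{to}\qquad(\omega,\ a_1a_2a_3\omega,\ a_1a_2a_3a_4\omega).
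\]
The reason is that two disjoint arcs cannot both meet each of three disjoint arcs. Section \ref{sec-prelim} sets up a common language, and Section \ref{sec-key} proves the proposition. We deduce that the stabilizer of $\omega$ fixes a point of $\partial\T$ in Section \ref{sec-trees}, and a point of $\Sbb^1$ in Section \ref{sec-circle}.

Several ideas are borrowed. The orbits of the subgroups supported on the two sides of a point are compared in \cite[Section 5]{LM} to bound transitivity degrees of groups acting on the line; this was our starting point. The fact about three arcs underlies \cite[Lemma 4.6]{LM}. The double coset argument in Section \ref{sec-trees} and the proof of Lemma \ref{lem-point} are adapted from the proofs of Lemma 3.3 and Proposition 4.3 of \cite{LM}. Lemma \ref{lem-flip} is a variant of the passage from flipping to double skewering in the work of Caprace and Sageev \cite{CS}. All of these arguments are given in full.

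\section{Preliminaries}\label{sec-prelim}

We use two elementary properties of a faithful $2$-transitive action of $G$ on $\Omega$: non-trivial normal subgroups are transitive, and the stabilizer $G_\omega$ of a point is a maximal subgroup. By the second one, if $G_\omega$ fixes a point $z$ of some $G$-set and $G$ does not, then $G_\omega=G_z$, and the actions on $\Omega$ and on $Gz$ are conjugate. So to prove the two theorems it is enough to find a fixed point for $G_\omega$.

Let $X$ be either the circle or the vertex set of a tree with infinitely many ends. Groups act on $X$ by homeomorphisms in the first case and by automorphisms in the second. An \textbf{arc} is a connected subset $A$ of $\Sbb^1$ such that both $A$ and its complement $A^c$ have more than one point. A \textbf{half-tree} is the vertex set of one of the two subtrees left by deleting an edge. We use the word \textbf{half-space} for both, and say that $A$ \textbf{cuts} $I$ if $I$ meets both $A$ and $A^c$. The complement of a half-space is a half-space, and the following hold.
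\begin{enumerate}[label=(H\arabic*)]
\item\label{H-many} There are arbitrarily large finite families of pairwise disjoint half-spaces.
\item\label{H-cut} A half-space cuts at most two members of such a family.
\end{enumerate}
For \ref{H-cut}, note that a half-space cut by $A$ is connected. It therefore contains one of the two endpoints of $A$ if $A$ is an arc, and the edge defining $A$ if $A$ is a half-tree.

\begin{lem}\label{lem-order}
Let $\preceq$ be a transitive relation on half-spaces such that $A\preceq B$ whenever $A\subseteq B$ or $B=A^c$. Then $A\preceq B$ for all $A$ and $B$.
\end{lem}

\begin{proof}
Among five pairwise disjoint half-spaces there is one, say $I$, that is cut by neither $A$ nor $B$. Choose $A'\in\{A,A^c\}$ and $B'\in\{B,B^c\}$ containing $I$. Then
\[A\preceq (A')^c\preceq I^c\preceq I\preceq B'\preceq B.\qedhere\]
\end{proof}

Call a group $H$ acting on $X$ \textbf{compressing} if for all half-spaces $A,B$ there is $h\in H$ with $hA\subseteq B$.

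\begin{lem}\label{lem-flip}
If $H$ is not compressing, then there is a half-space whose $H$-translates pairwise intersect.
\end{lem}

\begin{proof}
Otherwise, for every $A$ there is $h\in H$ with $hA\subseteq A^c$. Lemma \ref{lem-order} then applies to the relation ``$hA\subseteq B$ for some $h\in H$'', and shows that $H$ is compressing.
\end{proof}

\section{Orbits of rigid stabilizers}\label{sec-key}

Let $G$ act faithfully on $X$. The \textbf{rigid stabilizer} $G_A$ of a half-space $A$ is the subgroup of elements that fix $A^c$ pointwise. We have $gG_Ag^{-1}=G_{gA}$. If $A$ and $B$ are disjoint, then $G_A$ and $G_B$ commute and intersect trivially, and $G_B\le G_{A^c}$.

In this section we assume that $G_A\neq 1$ for every half-space $A$, and that $G$ acts faithfully and $3$-transitively on a set $\Omega$. We fix $\omega\in\Omega$.

\begin{lem}\label{lem-active}
There is a half-space $A$ such that $G_A\omega\not\subseteq G_{A^c}\omega$.
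\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem-order}, applied to the relation $G_A\omega\subseteq G_B\omega$, the orbit $G_A\omega$ does not depend on $A$. This orbit is then invariant under the group generated by all the $G_A$, which is normal and non-trivial, hence transitive. So every $G_A$ is transitive on $\Omega$.

Take pairwise disjoint half-spaces $A,B,C$, a non-trivial $a\in G_A$, and $b\in G_B$ with $b\omega=a\omega$. The element $b^{-1}a$ fixes $\omega$ and commutes with the transitive group $G_C$, so it is trivial. This contradicts $G_A\cap G_B=1$.
\end{proof}

\begin{prop}\label{prop-key}
The group $G_\omega$ is not compressing.
\end{prop}

\begin{proof}
Choose $A$ and $a\in G_A$ with $a\omega\notin G_{A^c}\omega$. If $G_\omega$ is compressing, there are $h_1,\dots,h_4\in G_\omega$ such that the half-spaces $I_j=h_jA$ are pairwise disjoint. The elements $a_j=h_jah_j^{-1}\in G_{I_j}$ commute, and
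\begin{equation}\label{eq-one}
a_j\omega\notin G_{I_j^c}\,\omega\qquad(j=1,2,3,4).
\end{equation}
Put $\eta_1=a_1a_2a_3\omega$ and $\eta_2=a_1a_2a_3a_4\omega$. For $j\le 3$, each $\eta_i$ has the form $ca_j\omega$ with $c\in G_{I_j^c}$. Therefore
\begin{equation}\label{eq-two}
\eta_i\notin G_{I_j^c}\,\omega\qquad(i=1,2;\ \ j=1,2,3).
\end{equation}

The points $\omega,a_1\omega,a_2\omega$ are distinct, by \eqref{eq-one} and because $a_2\in G_{I_1^c}$. The points $\omega,\eta_1,\eta_2$ are distinct, by \eqref{eq-two} and because $a_4\omega\neq\omega$. So there is $g\in G_\omega$ with $ga_i\omega=\eta_i$ for $i=1,2$, and then
\[
\eta_i=(ga_ig^{-1})\,\omega\in G_{gI_i}\,\omega .
\]
Comparing with \eqref{eq-two}, we see that $gI_i\not\subseteq I_j^c$ for $i\le 2$ and $j\le 3$. Thus the disjoint half-spaces $gI_1$ and $gI_2$ both meet each of $I_1,I_2,I_3$. So $gI_1$ cuts all three, contrary to \ref{H-cut}.
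\end{proof}

\section{Groups acting on trees}\label{sec-trees}

The following lemma is the classical Helly property of subtrees, combined with Lemma \ref{lem-flip}.

\begin{lem}\label{lem-helly}
Let $\T$ have infinitely many ends. If $H\le\aut(\T)$ is not compressing, then it fixes an end or preserves a non-empty subtree contained in a half-tree.
\end{lem}

\begin{proof}
Let $(A_i)$ be the family of $H$-translates of a half-tree given by Lemma \ref{lem-flip}. If $\bigcap A_i$ is non-empty, it is the required subtree. Suppose that it is empty.

Fix a vertex $v$, and let $p_i$ be the vertex of $A_i$ closest to $v$. For $w\in A_i\cap A_j$, both $p_i$ and $p_j$ lie on $[v,w]$. So if $d(v,p_i)\le d(v,p_j)$, then $p_i\in[v,p_j]$ and $p_j\in A_i$. Since no vertex lies in every $A_i$, the distances $d(v,p_i)$ are unbounded. Hence the $p_i$ lie on a ray, whose end is an end of every $A_i$. This is the only such end, since the line joining two of them would lie in $\bigcap A_i$. It is therefore fixed by $H$.
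\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tree}]
As $G$ is of general type, $\T$ has infinitely many ends and $G$ fixes none of them. By minimality and Lemma \ref{lem-helly}, $G$ is compressing. Minimality also shows that $\T$ has no leaves, so every segment extends to a ray.

We check that the rigid stabilizers are non-trivial. Some $g\neq1$ in $G$ fixes all the ends of a half-tree $A$. Since $G$ is compressing, $A$ has at least three ends, so $g$ fixes the center $c$ of the tripod they span. Let $B\subseteq A$ be a half-tree not containing $c$. Every vertex of $B$ lies on a ray from $c$ to an end of $A$, and so is fixed by $g$. Thus $G_{B^c}\neq1$, and by compression no rigid stabilizer is trivial.

Now let $G$ act faithfully and $3$-transitively on $\Omega$, and let $\omega\in\Omega$. By Proposition \ref{prop-key} and Lemma \ref{lem-helly}, either $G_\omega$ fixes an end, and we are done, or it preserves a non-empty subtree $Y$ contained in a half-tree $A$. In the second case $d(Y,gY)$ depends only on the double coset $G_\omega gG_\omega$, so it takes at most two values as $g$ ranges over $G$. But $A^c$ contains half-trees arbitrarily far from $A$, and $G$ moves $A$ into each of them. This is a contradiction.
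\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-tree}]
Since $G$ is compressing, any orbit $\Oc\subseteq\partial\T$ contains infinitely many ends of each half-tree. Write $m(\xi_1,\xi_2,\xi_3)$ for the center of the tripod spanned by three ends. Letting $\xi_4\in\Oc$ approach $\xi_1$, we see that the distance from $m(\xi_1,\xi_2,\xi_3)$ to $m(\xi_1,\xi_2,\xi_4)$ is unbounded on quadruples of distinct points of $\Oc$. So $G$ is not $4$-transitive on $\Oc$. If $\T$ is regular, every vertex is the center of a triple in $\Oc$, so $3$-transitivity on $\Oc$ implies transitivity on vertices. Both bounds now follow from Theorem \ref{thm-tree}.
\end{proof}

\section{Groups acting on the circle}\label{sec-circle}

Let $G$ be as in Theorem \ref{thm-circle}. It is compressing, and some rigid stabilizer is non-trivial, so all of them are. Let $G$ act faithfully and $3$-transitively on $\Omega$, fix $\omega\in\Omega$, and write $H=G_\omega$. By Proposition \ref{prop-key} and Lemma \ref{lem-flip}, there is an arc $A$ whose $H$-translates pairwise intersect. Replacing $A$ by its closure, we assume that it is closed. We write $|I|$ for the length of an interval $I$ in $\Sbb^1=\R/\Z$.

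\begin{lem}\label{lem-element}
Some non-trivial element of $H$ fixes $A$ pointwise.
\end{lem}

\begin{proof}
For $\eta\in\Omega$, let $\Lc(\eta)=\{gA: g\in G,\ g\omega=\eta\}$. These families are permuted equivariantly by $G$, and any two arcs in the same family intersect. Choose three pairwise disjoint $G$-translates of $A$; they belong to the families of three distinct points. By $3$-transitivity, for \emph{any} distinct $\eta_1,\eta_2,\eta_3\in\Omega$ there are pairwise disjoint arcs $I_j\in\Lc(\eta_j)$.

Suppose that the three points $\eta_j$ lie in $G_{A^c}\omega$. Then $A\in\Lc(\eta_j)$, so $A$ meets each $I_j$. By \ref{H-cut} it contains one of them, say $I_1$. An element of $G_{A^c}$ sending $\eta_1$ to $\eta_2$ fixes $I_1$, so $I_1\in\Lc(\eta_2)$. This is impossible, as $I_1$ and $I_2$ are disjoint.

Hence $G_{A^c}\omega$ has at most two points, and $a^2\in H$ for every $a\in G_{A^c}$. A non-trivial $a\in G_{A^c}$ is an increasing homeomorphism of the interval $A^c$, so $a^2\neq1$.
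\end{proof}

\begin{lem}\label{lem-closed}
The group $H$ preserves a closed set $K$ with $\varnothing\neq K\neq\Sbb^1$.
\end{lem}

\begin{proof}
Let $K$ be the set of points fixed by every element of $H$ that fixes some $H$-translate of $A$ pointwise. It is closed and $H$-invariant, and $K\neq\Sbb^1$ by Lemma \ref{lem-element}.

Let $\ell=\inf_{h\in H}|hA|$. Choose $h_n\in H$ such that the arcs $h_nA$ converge to a closed interval $J=[x,y]$ of length $\ell$, possibly a single point. We show that $y\in K$.

Let $f\in H$ fix pointwise an $H$-translate $B$ of $A$. We may assume that $y\notin B$. The closed arc $B$ meets every $h_nA$, so it meets $J$. It is not contained in $J$, because $|B|\ge\ell$ and $B\neq J$. So $B$ contains an endpoint of $J$, which must be $x$. Thus $f$ fixes $x$, and it preserves the orientation. If $f$ moved $y$, then after replacing $f$ by $f^{-1}$ if necessary we would have $|fJ|<\ell$. Then $|fh_nA|<\ell$ for large $n$, contrary to the definition of $\ell$.
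\end{proof}

\begin{lem}\label{lem-point}
The set $K$ is a single point.
\end{lem}

\begin{proof}
Otherwise, a connected component $U$ of $K^c$ is an arc. Since $K\subseteq U^c$ and $G$ is compressing, there are $g_1,g_2,g_3\in G$ such that $g_1K$ and $g_2K$ are disjoint subsets of $U$, and $g_3K$ lies in the interior of $U^c$. As $K$ contains the endpoints of $U$, the sets $K,g_1K,g_2K,g_3K$ are distinct. The set $gK$ depends only on $g\omega$, so the points $\omega,g_1\omega,g_2\omega,g_3\omega$ are distinct as well.

Take $h\in H$ that fixes $g_1\omega$ and sends $g_2\omega$ to $g_3\omega$. It preserves $K$ and $g_1K$, hence it preserves $U$. But it sends $g_2K\subseteq U$ to $g_3K\subseteq U^c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-circle}]
By Lemmas \ref{lem-closed} and \ref{lem-point}, $G_\omega$ fixes a point $z\in\Sbb^1$. Since $G$ is minimal it does not fix $z$, so $G_\omega=G_z$ by maximality of $G_\omega$. The actions on $\Omega$ and on $Gz$ are therefore conjugate.
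\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-circle}]
Homeomorphisms of $\Sbb^1$ preserve whether two pairs of points separate each other, so $G$ is not $4$-transitive on any orbit. If $G$ preserves the orientation, then it preserves the cyclic order of triples, so it is not $3$-transitive on any orbit. Now apply Theorem \ref{thm-circle}.
\end{proof}

\end{document}
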